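\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{On the pfaffian $\tau$-functions near the $N$-loop solitons of the reduced Ostrovsky equation and the stability of the loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pfaffian formula for the $N$-loop solitons of the reduced Ostrovsky equation is extended to all solutions in a Sobolev neighbourhood of these solitons. Every initial curve in the neighbourhood has a unique global evolution, given by a positive $2N\times2N$ pfaffian over a small single-valued solution. The $N$-loop solitons are thereby proved to be orbitally stable, with a bound that is linear in the perturbation and uniform in the positions of the loops. No weights and no spectral assumptions are needed. The solitons are not asymptotically stable, because an arbitrarily small perturbation can make a loop wobble for all time.
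\end{abstract}

\section{Introduction}

This paper concerns the solutions of the reduced Ostrovsky equation
\begin{equation}
(u_t+uu_x)_x=3u \label{RO}
\end{equation}
that start near an $N$-loop soliton. The equation is what remains of Ostrovsky's model for long waves under rotation \cite{Ostrovsky} when the small-scale dispersion is dropped. It also carries the names of Hunter \cite{Hunter} and Vakhnenko \cite{Vakhnenko}. Its solitons are curves with loops in the $(x,u)$-plane. The $N$-loop solitons were found by Morrison, Parkes and Vakhnenko \cite{MPV}, and again by Matsuno \cite{Matsuno}. Hone and Wang \cite{HW} related \eqref{RO} to a negative flow of the Sawada--Kotera hierarchy. Feng, Maruno and Ohta \cite{FMO} derived the $N$-loop solitons from the $A_2^{(2)}$ Toda system, that is, the Tzitzeica equation, and wrote their $\tau$-function as a $2N\times2N$ pfaffian.

Much less is known about perturbed loops. Parkes \cite{Parkes} studied travelling waves under long-wavelength perturbations. The theory of the Cauchy problem treats graphs $u(x)$. It includes local well-posedness \cite{SSK}, global existence when $1-u_{xx}>0$ \cite{GP}, and a Riemann--Hilbert representation \cite{BS}. Ma and Fan \cite{MF} state an asymptotic stability result for $N$-loop solitons. Their initial data, however, are Schwartz functions of $x$ with $1-u_{xx}>0$, which have no loops, and their discrete spectrum is placed on the rays occupied by exact solitons. For the Sawada--Kotera equation, which has the same spectral problem, the recent stability theorem of Huang and Tian \cite{HT} assumes a global solution and admissible scattering data. We know of no earlier global existence or nonlinear stability theorem for an open set of looped initial curves, even for $N=1$.

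Here we show that a $2N\times2N$ pfaffian describes every solution near an $N$-loop soliton, once the exponentials in its entries are replaced by eigenfunctions of a small single-valued solution. The formula of \cite{FMO} covers a family with $2N$ real parameters, whereas the new one covers a full neighbourhood of that family. We prove that the pfaffian never vanishes, and we obtain global existence and orbital stability for every $N$ (Theorem \ref{main}). We then show that asymptotic stability fails (Theorem \ref{wobble}).

The method is to remove the solitons, evolve the remainder, and put the solitons back. It was developed for other equations in \cite{MP,MuP,KT}. The transformation that we use is a conjugate pair of classical Tzitzeica transformations \cite{Tzitzeica,Wang}, and it is known that iterating such Moutard transformations produces pfaffians \cite{AN}. The new difficulty is that the eigenvalue of a loop is embedded in the continuous spectrum $\ii\R$ of a third-order operator, and a perturbation can push it off that axis. We prove that it can leave to one side only, by a distance quadratic in the perturbation. This sign keeps the $\tau$-function positive.

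\section{Pfaffians over a background, the addition and removal of a loop, and the stability of the $N$-loop solitons}

\subsection{The equation for curves and its pfaffian solutions}

We write $s,t$ for the variables $x_{-1},x_1$ of \cite{FMO}. For a moving curve $(x(s,t),u(s,t))$ with $x_t=u$ and $\phi=x_s$, equation \eqref{RO} takes the form
\begin{equation}
\phi_t=u_s,\qquad u_{st}=3u\phi, \label{flow}
\end{equation}
which makes sense at vertical tangents too. The left side of
\begin{equation}
\phi^3-\phi u_{ss}+\phi_su_s=1 \label{arc}
\end{equation}
equals $\phi^3(1-u_{xx})$ where $\phi\ne0$, and it is independent of $t$ by \eqref{flow}. Condition \eqref{arc} says that $s$ is the affine arclength of the curve $(x,x^2/2-u)$. With $u_s=\phi_t$ it is the Tzitzeica equation for $\phi$.

\begin{definition}
A \emph{profile} is a real pair $U=(\phi,u)$ that satisfies \eqref{arc}, with $\phi-1\in H^3(\R)$ and $u\in H^4(\R)$. We put
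\[
d(U,U')=\|\phi-\phi'\|_{H^3}+\|u-u'\|_{H^4}.
\]
A \emph{solution} is a continuous family of profiles satisfying \eqref{flow}. It determines $x$ up to a constant. \emph{Local solutions} are defined in the same way on rectangles, with local Sobolev spaces.
\end{definition}

The $s$-derivative of \eqref{arc} is $\phi(u_{sss}-3\phi\phi_s)=u_s\phi_{ss}$, and the vector $(\phi,u_s)$ never vanishes. Hence there is a unique function $\kappa$ with
\begin{equation}
\phi_{ss}=-\kappa\phi,\qquad u_{sss}=3\phi\phi_s-\kappa u_s. \label{kappa}
\end{equation}
Multiplying \eqref{arc} by $\kappa$ gives $\kappa=(u_{ss}-\phi^2)\phi_{ss}+(3\phi\phi_s-u_{sss})\phi_s$. So $\kappa\in H^1$, and it is a Lipschitz function of the profile on bounded sets. The $t$-derivative of the first equation in \eqref{kappa} gives $\phi(\kappa_t+3\phi_s)=0$. The zeros of $\phi$ in $s$ are simple by \eqref{arc}, so $\kappa_t=-3\phi_s$.

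The relations $\phi_{ss}=-\kappa\phi$ and $\kappa_t=-3\phi_s$ are the compatibility conditions of the Lax pair
\begin{equation}
\psi_{sss}+\kappa\psi_s=\lambda\psi,\qquad \lambda\psi_t=\phi\psi_{ss}-\phi_s\psi_s\qquad(\lambda\ne0). \label{lax}
\end{equation}
We call any solution $\psi$ an \emph{eigenfunction at $\lambda$}; no decay is implied. It satisfies $\psi_{st}=\phi\psi$, and its \emph{vector} $\Psi=(\psi,\psi_s,\psi_{ss})^T$ satisfies
\[
\Psi_s=A\Psi,\quad\Psi_t=M\Psi,\qquad
A=\begin{pmatrix}0&1&0\\0&0&1\\\lambda&-\kappa&0\end{pmatrix},\quad
M=\begin{pmatrix}0&-\phi_s/\lambda&\phi/\lambda\\\phi&0&0\\\phi_s&\phi&0\end{pmatrix}.
\]
For eigenfunctions $\psi$ at $\lambda$ and $\chi$ at $\mu$, set
\begin{align*}
\Omega(\psi,\chi)&=(\psi_s\chi-\psi\chi_s)\,ds+(\psi\chi_t-\psi_t\chi)\,dt,\\
W(\psi,\chi)&=(\lambda-\mu)\psi\chi-2(\psi_{ss}\chi_s-\psi_s\chi_{ss}).
\end{align*}
Differentiation shows that $\Omega$ is closed and that $dW=(\lambda+\mu)\Omega$.

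\begin{definition}
A \emph{potential} $\omega(\psi,\chi)$ is a function with $d\omega=\Omega$ and $(\lambda+\mu)\omega=W$. A \emph{triple} $(\lambda,\psi,\sigma)$ consists of an eigenfunction $\psi\not\equiv0$ at $\lambda$ and a real function $\sigma$ such that $\ii\sigma$ is a potential for $(\psi,\bar\psi)$. Explicitly,
\begin{equation}
\begin{gathered}
\sigma_s=2\Im(\psi_s\bar\psi),\qquad\sigma_t=-2\Im(\psi_t\bar\psi),\\
\sigma\Re\lambda=B(\Psi):=|\psi|^2\Im\lambda-2\Im(\psi_{ss}\bar\psi_s).
\end{gathered}\label{triple}
\end{equation}
\end{definition}

If $\lambda+\mu\ne0$ there is exactly one potential. We note that
\begin{equation}
B(\Psi)_s=2\Re\lambda\,\Im(\psi_s\bar\psi),\qquad B(\Psi)_t=-2\Re\lambda\,\Im(\psi_t\bar\psi). \label{dB}
\end{equation}

For a single profile, eigenfunctions, potentials and triples are defined by omitting the conditions on $t$-derivatives. They extend uniquely along any local solution through the profile. On a bounded interval such a local solution always exists: if $u$ is kept fixed at one point, \eqref{flow} is an ordinary differential equation for $(\phi,u_s)$ in $H^3\times H^3$. The next lemma can therefore be applied to a single profile, with $t$-derivatives read off from the equations above.

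\begin{lemma}\label{darboux}
Let $(\lambda,\psi,\sigma)$ be a triple of a local solution. Suppose that $\sigma$ has no zeros, and let $\ell=\ln|\sigma|$.

{\rm(a)} A new local solution is given by
\[
\tilde x=x-2\ell_t,\qquad\tilde\phi=\phi-2\ell_{st},\qquad\tilde u=u-2\ell_{tt},\qquad\tilde\kappa=\kappa+6\ell_{ss}.
\]

{\rm(b)} Let $\chi_1,\chi_2$ be eigenfunctions at $\mu_1,\mu_2$, with potentials $a_j=\omega(\psi,\chi_j)$, $a_j'=\omega(\bar\psi,\chi_j)$ and $\omega_{12}=\omega(\chi_1,\chi_2)$. Then
\begin{equation}
\tilde\chi_j=\chi_j+\frac{\psi a_j'-\bar\psi a_j}{\ii\sigma},\qquad
\tilde\omega_{12}=\omega_{12}+\frac{a_2a_1'-a_1a_2'}{\ii\sigma} \label{dress}
\end{equation}
are eigenfunctions of the new solution at $\mu_j$ and a potential for them.

{\rm(c)} The \emph{inverse triple} $(-\bar\lambda,\psi/\sigma,-1/\sigma)$ is a triple of the new solution. Its transformation inverts {\rm(a)} and {\rm(b)}.
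\end{lemma}

\begin{proof}
Parts (a) and (b) are verified in the Appendix. For (c), apply (b) to the zero eigenfunction at $-\bar\lambda$ with $(a,a')=(0,\ii)$, and to the zero eigenfunction at $-\lambda$ with $(a,a')=(-\ii,0)$. Take all their other potentials to be zero. Their images are $\psi/\sigma$ and $\bar\psi/\sigma$, with mutual potential $-\ii/\sigma$. Their potentials with $\tilde\chi_j$ are $a_j/\sigma$ and $a_j'/\sigma$. Substituting these into \eqref{dress} returns $\chi_j$ and $\omega_{12}$, while $\ell$ changes sign.
\end{proof}

\begin{lemma}\label{pfaff}
Let $(\lambda_j,\psi_j,\sigma_j)$, $1\le j\le N$, be triples of a solution $(x^0,u^0)$, with the $\Im\lambda_j$ positive and distinct. List $\psi_1,\bar\psi_1,\dots,\psi_N,\bar\psi_N$ as $\chi_1,\dots,\chi_{2N}$ and put
\begin{equation}
\tau_n=\ii^{-n}\pf\bigl(\omega(\chi_i,\chi_j)\bigr)_{1\le i,j\le2n},\qquad
\omega(\psi_j,\bar\psi_j)=-\omega(\bar\psi_j,\psi_j)=\ii\sigma_j. \label{tau}
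\end{equation}
If $\tau_1,\dots,\tau_N$ are positive, then $N$ successive transformations are defined, the $n$th with $\sigma=\tau_n/\tau_{n-1}$, where $\tau_0=1$. They give
\begin{equation}
x=x^0-2(\ln\tau_N)_t,\qquad u=u^0-2(\ln\tau_N)_{tt}. \label{formula}
\end{equation}
Conversely, every chain of $N$ transformations with these $\lambda_j$ and with positive functions $\sigma$ has this form.
\end{lemma}

\begin{proof}
The transformation \eqref{dress} commutes with complex conjugation, so it maps triples to triples. Its second formula is the Schur complement of the leading $2\times2$ block of the matrix of potentials. The pfaffian of that matrix is $\ii\sigma$ times the pfaffian of the complement, and the first assertion follows by induction. For the converse, carry each triple of the chain back to $(x^0,u^0)$ by Lemma \ref{darboux}(c). The potentials needed for this exist and are unique, because the $\Im\lambda_j$ are positive and distinct.
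\end{proof}

\noindent\textbf{Example.}
The trivial solution $x^0=s$, $u^0=0$ has the eigenfunctions $\E_p=e^{ps+t/p}$ at $p^3$, with potentials $\frac{p-q}{p+q}\E_p\E_q$. Fix distinct positive numbers $k_1,\dots,k_N$. For $c\in\R^N$ take
\[
q_j=\frac{\sqrt3}{k_j}e^{\ii\pi/6},\quad\psi_j=3^{1/4}e^{c_j/2}\E_{q_j},\quad\sigma_j=1+e^{\eta_j},\quad\eta_j=k_jt+\frac{3s}{k_j}+c_j.
\]
Schur's identity $\pf\bigl(\frac{z_i-z_j}{z_i+z_j}\bigr)=\prod_{i<j}\frac{z_i-z_j}{z_i+z_j}$ gives
\begin{equation}
\tau_N=\sum_{J\subset\{1,\dots,N\}}\ \prod_{\substack{i,j\in J\\i<j}}b_{ij}\prod_{j\in J}e^{\eta_j},\qquad
b_{ij}=\frac{(k_i-k_j)^2(k_i^2-k_ik_j+k_j^2)}{(k_i+k_j)^2(k_i^2+k_ik_j+k_j^2)}\in(0,1). \label{soliton}
\end{equation}
This is the $N$-loop soliton of \cite{MPV,FMO}. We denote its profile at $t=0$ by $S_N(c)$, so that its profile at time $t$ is $S_N(c+kt)$. We put $S_0=(1,0)$.

\subsection{Estimates for the transformation and for the eigenfunctions}

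Let $X$ be the Banach algebra of functions on $\R$, or on a half-line, with finite norm $\|f\|_X=\|f\|_{L^\infty}+\|f_s\|_{L^2}$. We write $O_X(\varepsilon)$ for a term of size $O(\varepsilon)$ in $X$. To a triple with $\sigma\ne0$ we attach the Hermitian matrix
\[
Q=\Psi\Psi^\dagger/\sigma .
\]

\begin{lemma}\label{transfer}
Let a triple of a profile $U$ have $\sigma\ne0$ and $Q\in X$.

{\rm(a)} The transform $\tilde U$ is a profile. For two such sets of data,
\[
d(\tilde U,\tilde U')\le C\bigl(d(U,U')+|\lambda-\lambda'|+\|Q-Q'\|_X\bigr).
\]
Both $C$ and $d(\tilde U,S_0)$ are bounded in terms of bounds for $d(U,S_0)$, $\|Q\|_X$, $|\lambda|^{\pm1}$ and their primed versions.

{\rm(b)} For $\mu\notin\{\pm\lambda,\pm\bar\lambda\}$, the map $\chi\mapsto\tilde\chi$ multiplies the vector of $\chi$ by a matrix $T$. The entries of $T^{\pm1}$ are polynomials in those of $Q$, and $T$ is the identity for $Q=0$. The vector of $\psi/\sigma$ is $L\Psi/\sigma$, where $L$ is unit lower triangular and polynomial in $Q$.

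{\rm(c)} If $U$ is the value of a solution at time $t_0$, then $\sigma\ne0$ for $t$ near $t_0$, and the transform is a solution for these $t$.
\end{lemma}

\begin{proof}
We have $\ell_s=2\Im Q_{21}$ and $\ell_t=-2\Im[(\phi Q_{31}-\phi_sQ_{21})/\lambda]$, and
\begin{equation}
Q_s=AQ+QA^\dagger-\ell_sQ,\qquad Q_t=MQ+QM^\dagger-\ell_tQ. \label{Qeq}
\end{equation}
With \eqref{flow} and \eqref{kappa}, this shows that $\ell_s,\ell_t,\ell_{ss},\ell_{st},\ell_{tt},\ell_{ttt}$ are polynomials in $Q,\phi,\phi_s,u,u_s,u_{ss},\kappa$. They therefore belong to $X$, with Lipschitz dependence on the data. It follows that $\tilde\phi-1,\tilde\kappa\in H^1$ and $\tilde u\in X$. Equation \eqref{flow} for $\tilde U$ reads $3\tilde u\tilde\phi=3u\phi-2(\ell_{ttt})_s$, so
\[
\tilde u=u\phi-\tfrac23(\ell_{ttt})_s-\tilde u(\tilde\phi-1)\in L^2 .
\]
Now \eqref{kappa} gives $\tilde\phi-1\in H^3$, then $\tilde u\in H^3$, and then $\tilde u\in H^4$. Each step is Lipschitz on bounded sets, which proves (a).

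For (b), differentiate the first formula in \eqref{dress} twice using $d\omega=\Omega$. Then substitute $\omega=W/(\lambda+\mu)$, or $W/(\bar\lambda+\mu)$ for $a'$, and $\ell_{ss}=2\Im Q_{31}-\ell_s^2$. This gives $T$. Differentiating $\psi/\sigma$ gives $L$. The inverse triple has the matrix $-LQL^\dagger$, and it gives $T^{-1}$.

For (c), the second equation in \eqref{Qeq} is an ordinary differential equation in $X$, so it has a solution $Q(t)$ near $t_0$. Put $\sigma=\sigma(t_0)\exp\int_{t_0}^t\ell_t\,dt$, with $\ell_t$ computed from this $Q$. Then $\sigma Q$ solves the same linear equation as $\Psi\Psi^\dagger$, so the two agree and $\sigma$ satisfies \eqref{triple}. Continuity of $\tilde U$ in $t$ follows from (a).
\end{proof}

From now on all constants depend only on $k_1,\dots,k_N$, and never on the phases $c_j$. We concentrate on the $N$th loop and put
\[
r=\frac{\sqrt3}{k_N},\quad\nu=\frac3{k_N},\quad\lambda_*=\ii r^3,\quad
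(p_+,p_0,p_-)=(re^{\ii\pi/6},-\ii r,re^{5\ii\pi/6}).
\]
The $p_j$ are the cube roots of $\lambda_*$, with real parts $\nu/2,0,-\nu/2$. Let $P=\operatorname{diag}(p_+,p_0,p_-)$, and let $e_+,e_0,e_-$ be the standard basis. The following is a form of the usual perturbation lemma for exponential dichotomies.

\begin{lemma}\label{ode}
{\rm(a)} If $R$ is small in $X$, then $y_s=(P+R)y$ has a basis of solutions $e^{\theta_j}(e_j+y_j)$, $j\in\{+,0,-\}$. The functions $y_j$ and $\theta_{j,s}-p_j$ belong to $X$, depend holomorphically on $R$, and vanish for $R=0$. Moreover $|\theta_{j,s}-p_j|\le C|R|$ pointwise.

{\rm(b)} Fix $p$ with $\Re p>0$. On $\R$ or $\R_-$, let $w\in X$ and let $\theta_s-p$ be small in $X$. Then $e^{-\theta}\int_{-\infty}^se^\theta w$ belongs to $X$ and is Lipschitz in $(\theta_s,w)$ for bounded $w$. The same holds for $\Re p<0$ on $\R_+$, with $\int_s^\infty$.
\end{lemma}

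\begin{proof}
Even extension reduces half-lines to $\R$. For $\Re p\ne0$ the operator $(\partial_s+p)^{-1}$ is convolution with an integrable exponential, so it is bounded on $X$. In (a), take the $j$th component of $y_j$ to be zero and put $v=R(e_j+y_j)$. The system becomes
\[
\theta_{j,s}=p_j+v_j,\qquad(\partial_s+p_j-p_l)(y_j)_l=v_l-v_j(y_j)_l\quad(l\ne j).
\]
In (b), the function is the bounded solution of $(\partial_s+p)z=w-(\theta_s-p)z$. Both problems are solved by contraction in $X$.
\end{proof}

By a translation we may take $c_N=0$. For $c\in\R^{N-1}$ write $S=S_{N-1}(c)$ and $S^\circ=S_N(c,0)$. Let $(\lambda_*,\psi^\circ,\sigma^\circ)$ be the triple that transforms $S$ into $S^\circ$ in the Example. By \eqref{soliton},
\[
\sigma^\circ=1+e^{\nu s}h,\qquad h(s;c)=\frac{\tau_{N-1}(s;c^\sharp)}{\tau_{N-1}(s;c)},\qquad c_j^\sharp=c_j+\ln b_{jN}.
\]
Its inverse triple is $(\lambda_*,\chi^\circ,-1/\sigma^\circ)$, where $\chi^\circ=\psi^\circ/\sigma^\circ$. By a \emph{frame} of a profile we mean a matrix $F$ with $\|F^{\pm1}\|_X\le C$ such that $Fe^{Ps}$ solves $\Psi_s=A\Psi$ at $\lambda_*$.

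\begin{lemma}\label{frames}
{\rm(a)} We have $C^{-1}\le h\le1$ and $\|h\|_X\le C$. Each derivative of $h$ in $s$ and $c$ is uniformly bounded.

{\rm(b)} The profile $S$ has a frame $F$ on $\R$ with $\Psi^\circ=e^{p_+s}Fe_+$ and $B(Fe_0)=1$. It depends on $(s,c)$ only through $\eta_1,\dots,\eta_{N-1}$. Moreover $\|Q^\circ\|_X+d(S^\circ,S_0)\le C$.

{\rm(c)} The profile $S^\circ$ has frames $F_\pm$ on $\R_\pm$, with $B(F_-e_0)=1$. The vector of $\chi^\circ$ equals $e^{p_+s}F_-e_+$ on $\R_-$ and $e^{p_-s}F_+e_-$ on $\R_+$.
\end{lemma}

\begin{proof}
(a) Let $w_J$ be the term of $\tau_{N-1}$ with index $J$, divided by $\tau_{N-1}$. Then $h=\sum_J\beta_Jw_J$ with $\beta_J=\prod_{j\in J}b_{jN}$, and all derivatives of $h$ are polynomials in the $w_J$. With $\nu_J=\sum_{j\in J}3/k_j$,
\[
h_s=\tfrac12\sum_{J,J'}(\beta_J-\beta_{J'})(\nu_J-\nu_{J'})w_Jw_{J'} .
\]
Here $w_Jw_{J'}\le\exp(-|\ln(w_J/w_{J'})|)$, and $\ln(w_J/w_{J'})$ is linear in $s$ with slope $\nu_J-\nu_{J'}$. This bounds $h_s$ in $L^2$.

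(b) We use induction on $N$. Start from the constant frame of $S_0$ whose columns are $(1,p_j,p_j^2)^T$ multiplied by $3^{1/4}$, $(3r^3)^{-1/2}$ and $1$. Its middle column has $B=1$. Multiply this frame by the $N-1$ matrices $T$ of Lemma \ref{transfer}(b). By induction these matrices and their inverses are bounded in $X$, depend only on the $\eta_j$, and tend to the identity as $s\to-\infty$. By \eqref{dB}, $B(Fe_0)$ is constant, so it equals $1$. Finally
\[
Q^\circ=(e^{-\nu s}+h)^{-1}Fe_+(Fe_+)^\dagger
\]
is bounded in $X$ and vanishes at $-\infty$. Lemma \ref{transfer}(a) bounds $d(S^\circ,S_0)$.

(c) The function $\kappa$ of $S^\circ$ differs from that of $S$ by $6(\ln(1+e^{\nu s}h))_{ss}$. It differs from that of $S_{N-1}(c^\sharp)$ by $6(\ln(1+e^{-\nu s}/h))_{ss}$. These differences and their derivatives are $O(e^{-\nu|s|})$ on $\R_-$ and $\R_+$ respectively.

Substitute $\Psi=Fy$ with the corresponding frame from (b), and apply Lemma \ref{ode}(a) on $s\le-s_1$ and on $s\ge s_1$, for a large fixed $s_1$. There $\theta_{j,s}-p_j=O(e^{-\nu|s|})$, so the factors $e^{\theta_j-p_js}$ can be absorbed into the columns. Continuing the solutions to $s=0$ gives frames on $\R_\pm$.

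By Lemma \ref{transfer}(b), the vector of $\chi^\circ$ has length comparable to $e^{-\nu|s|/2}$. On each half-line it is therefore a multiple of the decaying column, with a factor of modulus comparable to $1$. The constant $B(F_-e_0)$ is positive and comparable to $1$, as is seen at $s=-s_1$. Rescaling these columns finishes the proof.
\end{proof}

\subsection{The addition and removal of one loop}

Let $\varepsilon$ be small and $|\lambda-\lambda_*|\le\varepsilon$. We consider a profile $U$ in two situations:
\begin{itemize}
\item[(A)] $d(U,S)\le\varepsilon$, on $\R$, with the frame $F$;
\item[(B$_\pm$)] $d(U,S^\circ)\le\varepsilon$, on $\R_\pm$, with the frame $F_\pm$, again written $F$.
\end{itemize}
The substitution $\Psi=Fy$ gives $y_s=(P+R)y$ with $R=O_X(\varepsilon)$. Lemma \ref{ode}(a) yields three eigenfunctions $\psi_+,\psi_0,\psi_-$ of $U$ at $\lambda$, which we call the \emph{modes}. Their vectors are
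\begin{equation}
\Psi_j=e^{\theta_j}V_j,\qquad V_j=Fe_j+O_X(\varepsilon),\qquad\theta_{j,s}=p_j+O_X(\varepsilon),\qquad\theta_j(0)=0. \label{modes}
\end{equation}
In (A), each mode is determined up to a factor by its growth at $\pm\infty$. In (A) and (B$_-$) we have $B(V_0)=1+O_X(\varepsilon)$, and the following integrals converge:
\[
I_+=\int_{-\infty}^s2\Im(\psi_{+,s}\bar\psi_+),\qquad I_0=\int_{-\infty}^s(\psi_{+,s}\bar\psi_0-\psi_+\bar\psi_{0,s}).
\]

\begin{lemma}\label{normal}
In situation {\rm(A)} or {\rm(B$_-$)}, let $\psi=\alpha\psi_++\beta\psi_0\not\equiv0$.

{\rm(a)} $(\lambda,\psi,\sigma)$ is a triple if and only if there is a real constant $\rho$ with
\begin{equation}
\sigma=\rho B(\Psi_0)+|\alpha|^2I_++2\Im(\alpha\bar\beta I_0),\qquad\rho\Re\lambda=|\beta|^2. \label{nf}
\end{equation}

{\rm(b)} Suppose also that $|\alpha|=1+O(\varepsilon)$ and $\beta=O(\varepsilon)$. Let $\rho=1+O(\varepsilon)$ in {\rm(A)} and $\rho=-1+O(\varepsilon)$ in {\rm(B$_-$)}. Then $\sigma$ has the sign of $\rho$ everywhere. The matrix $Q$ differs by $O_X(\varepsilon)$ from that of $(\psi^\circ,\sigma^\circ)$ in {\rm(A)}, and from that of $(\chi^\circ,-1/\sigma^\circ)$ in {\rm(B$_-$)}. On $\R_-$, $|\sigma|$ is comparable to $e^{2\Re\theta_0}$.
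\end{lemma}

\begin{proof}
(a) Put $\sigma_0=\sigma-|\alpha|^2I_+-2\Im(\alpha\bar\beta I_0)$. The equation for $\sigma_s$ says that $\sigma_{0,s}=2|\beta|^2\Im(\psi_{0,s}\bar\psi_0)$. When it holds, both $\sigma\Re\lambda-B(\Psi)$ and $\sigma_0\Re\lambda-|\beta|^2B(\Psi_0)$ are constant by \eqref{dB}. Their difference tends to zero at $-\infty$. The last condition in \eqref{triple} is therefore equivalent to $\sigma_0\Re\lambda=|\beta|^2B(\Psi_0)$. For $\Re\lambda\ne0$ this is \eqref{nf}. For $\Re\lambda=0$ it says that $\beta=0$, and then $\sigma_0$ and $B(\Psi_0)>0$ are both constant. Conversely, \eqref{nf} implies the equation for $\sigma_{0,s}$ by \eqref{dB}.

(b) Put $Z=e^{\theta_+-\theta_0}$, $h_+=e^{-2\Re\theta_+}I_+$ and $h_0=e^{-\theta_+-\bar\theta_0}I_0$. Then
\begin{equation}
Q=\frac{(\alpha ZV_++\beta V_0)(\alpha ZV_++\beta V_0)^\dagger}{\rho B(V_0)+|\alpha|^2|Z|^2h_++2\Im(\alpha\bar\beta Zh_0)}, \label{Qform}
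\end{equation}
and the denominator is $\sigma e^{-2\Re\theta_0}$. By Lemma \ref{ode}(b), $h_0$ and $h_+$ are bounded in $X$, and $h_+$ is within $O_X(\varepsilon)$ of its unperturbed value. That value is $h$ in (A) and $e^{-\nu s}(1-1/\sigma^\circ)$ in (B$_-$).

On $\R_-$, \eqref{modes} shows that $Z$ is bounded in $X$. It also shows that $|Z|^2-e^{\nu s}$ and its derivative are $O(\varepsilon e^{\nu s/2})$. Hence the numerator and denominator of \eqref{Qform} are within $O_X(\varepsilon)$ of their unperturbed values. The unperturbed denominator is $\sigma^\circ\ge1$ in (A) and $-1/\sigma^\circ\le-1/2$ in (B$_-$), so we may divide.

In (A) it remains to treat $\R_+$. There we first divide numerator and denominator by $|Z|^2$ and argue in the same way with $1/Z$. The unperturbed denominator is now $e^{-\nu s}+h\ge C^{-1}$.
\end{proof}

In situation (A), we call a triple \emph{admissible} if it has the form of Lemma \ref{normal} with $\alpha\ne0$ and $\rho>0$. This forces $\Re\lambda\ge0$.

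\begin{lemma}\label{add}
Let $d(U,S_{N-1}(c))\le\varepsilon$, $|\lambda-\lambda_*|\le\varepsilon$ and $\Re\lambda\le\varepsilon^2$. Then every admissible triple has $\sigma>0$ and $Q\in X$. There is a number $c_N$ such that $d(\tilde U,S_N(c,c_N))\le C\varepsilon$ and
\begin{equation}
\Lambda:=\ln\frac{|\alpha|^2I_+}{\rho B(\Psi_0)}=\nu s+c_N+\ln h(s;c)+O\bigl(\varepsilon(1+|\nu s+c_N|)\bigr). \label{Lambda}
\end{equation}
\end{lemma}

\begin{proof}
The function $|Z|$ increases from $0$ to $\infty$, so $|\alpha Z|^2=\rho$ at one point $s_*$. Translate $s_*$ to the origin. This translates $F$ and the $V_j$, and it replaces $S$ by another $(N-1)$-soliton profile. In the new modes we have $|\alpha|^2=\rho$. The scaling $(\psi,\sigma)\mapsto(\rho^{-1/2}\psi,\rho^{-1}\sigma)$ does not change $Q$, so we may assume $|\alpha|=\rho=1$. Then $|\beta|=\sqrt{\Re\lambda}\le\varepsilon$. Apply Lemmas \ref{normal}(b) and \ref{transfer}(a), and translate back with $c_N=-\nu s_*$. Formula \eqref{Lambda} follows from \eqref{modes} and $h_+=h+O(\varepsilon)$.
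\end{proof}

The next lemma shows that every profile near an $N$-loop soliton is obtained in this way.

\begin{lemma}\label{remove}
Let $d(U,S^\circ)\le\delta$ with $\delta$ small. Then $U$ is the transform of a profile $\check U$ by an admissible triple, where
\[
d(\check U,S)\le C\delta,\quad|\lambda-\lambda_*|\le C\delta,\quad0\le\Re\lambda\le C\delta^2,\quad|\alpha|^2/\rho=1+O(\delta).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the eigenvalue.} For $\lambda$ near $\lambda_*$, let $\psi$ be the decaying mode of (B$_+$), continued to $\R$. Expand it in the modes of (B$_-$):
\[
\psi=\alpha\psi_++\beta\psi_0+\gamma\psi_- .
\]
The coefficients are found from the vectors at $s=0$. They are holomorphic in $\lambda$ on a fixed disc and Lipschitz in $(\lambda,\kappa)$. For $U=S^\circ$ and $\lambda=\lambda_*$ they are $(1,0,0)$.

First let $U=S^\circ$, and let $\chi=\overline{\chi^\circ}$, which is an eigenfunction at $-\lambda_*$. Define $\psi^\flat=\psi$ on $\R_+$ and $\psi^\flat=\alpha\psi_++\beta\psi_0$ on $\R_-$. Then $W(\psi^\flat,\chi)$ vanishes at $\pm\infty$. Integrating $dW=(\lambda-\lambda_*)\Omega$ over the two half-lines gives
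\[
\gamma\,W(\psi_-,\chi)\big|_{s=0}=-(\lambda-\lambda_*)\int_{\R\setminus\{0\}}(\psi^\flat_s\chi-\psi^\flat\chi_s)\,ds .
\]
At $\lambda=\lambda_*$ the integral equals $\ii\,[-1/\sigma^\circ]_{-\infty}^{\infty}=\ii$. By \eqref{modes} and the decay of $\chi$, it is $\ii+O(|\lambda-\lambda_*|)$ in general. The factor $W(\psi_-,\chi)|_{s=0}$ is bounded. Hence $|\gamma|\ge C^{-1}|\lambda-\lambda_*|$ on a fixed disc.

Passing from $S^\circ$ to $U$ changes $\gamma$ by $O(\delta)$. By Rouch\'e's theorem, $\gamma$ then has a zero $\lambda=\lambda_*+O(\delta)$. We fix this $\lambda$. It gives $\alpha=1+O(\delta)$ and $\beta=O(\delta)$.

\emph{Step 2: removal.} Put $\sigma=-\int_s^\infty2\Im(\psi_s\bar\psi)$. The constant $\sigma\Re\lambda-B(\Psi)$ vanishes at $+\infty$, so $(\lambda,\psi,\sigma)$ is a triple. On $\R_+$ write $\Psi=e^\theta V$ as in \eqref{modes}. Lemma \ref{ode}(b) gives
\[
\sigma e^{-2\Re\theta}=-e^{\nu s}/\sigma^\circ+O_X(\delta),\qquad-e^{\nu s}/\sigma^\circ\le-\tfrac12 .
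\]
So on $\R_+$ we have $\sigma<0$, and $Q$ is within $O_X(\delta)$ of the matrix of $(\chi^\circ,-1/\sigma^\circ)$.

On $\R_-$ the function $\sigma$ has the form \eqref{nf}. We have $\sigma(0)=-1/\sigma^\circ(0)+O(\delta)$ and $I_+(0)=1-1/\sigma^\circ(0)+O(\delta)$. Therefore $\rho=-1+O(\delta)$, and
\begin{equation}
-C\delta^2\le\Re\lambda=|\beta|^2/\rho\le0. \label{sign}
\end{equation}
Lemma \ref{normal}(b) gives the same conclusions about $\sigma$ and $Q$ on $\R_-$. By Lemma \ref{transfer}(a), the transform $\check U$ of $U$ satisfies $d(\check U,S)\le C\delta$.

\emph{Step 3: admissibility.} The inverse triple $(-\bar\lambda,\psi/\sigma,-1/\sigma)$ transforms $\check U$ into $U$. By \eqref{sign}, $-\bar\lambda$ satisfies the stated bounds. Expand $\psi/\sigma$ in the modes of (A) for $\check U$, with coefficients $\alpha',\beta',\gamma'$. Since $Q$ is bounded, the squared length of its vector is at most $C/|\sigma|$. On $\R_-$ this is at most $Ce^{C\delta|s|}$, so $\gamma'=0$.

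At $s=0$, this vector and $-1/\sigma$ are within $O(\delta)$ of $-\Psi^\circ$ and $\sigma^\circ$. Thus $\alpha'=-1+O(\delta)$ and $\beta'=O(\delta)$, and \eqref{nf} at $s=0$ gives $\rho'=1+O(\delta)$. The inverse triple is the one required.
\end{proof}

\subsection{The solutions near an $N$-loop soliton}

For small graphs we follow Grimshaw and Pelinovsky \cite{GP}, using one further conserved quantity.

\begin{lemma}\label{small}
If $d(U_0,S_0)\le\delta$ with $\delta$ small, then there is a global single-valued solution with $U(0)=U_0$ and $d(U(t),S_0)\le C\delta$ for all $t$. Any solution with the same initial value agrees with it near $t=0$.
\end{lemma}

\begin{proof}
A profile with small $D=d(U,S_0)$ is a graph with $1-u_{xx}=\phi^{-3}$, and $D$ is comparable to $\|u\|_{H^5(dx)}$. Small solutions in our sense correspond, through the flow $x_t=u(x,t)$, to small solutions of \eqref{RO} that are continuous in $H^5(dx)$. Equation \eqref{RO} is locally well posed in $H^n(\R)$ for $n>3/2$, with an existence time depending only on the norm \cite{SSK}. Its linear part generates a unitary group, and $E_0=\int u^2dx$ is conserved.

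Put $w=\ln\phi$. From $w_{st}=e^w-e^{-2w}$, $\kappa_t=-3\phi_s$ and $\phi_{ss}=-\kappa\phi$ we obtain the conservation of
\[
E_1=\int w_s^2\,ds=\frac19\int\frac{u_{xxx}^2\,dx}{(1-u_{xx})^{7/3}},\qquad E_2=\int\Bigl(\kappa_s^2-\frac{\kappa^3}3\Bigr)ds .
\]
For the second one, $\frac{d}{dt}\int\kappa_s^2=6\int\kappa\kappa_s\phi=\int\kappa^2\kappa_t$.

The sum $E_0+E_1$ is comparable to $\|u\|^2_{H^3(dx)}$, so \eqref{kappa} gives $D^2\le C(E_0+E_1+\|\kappa\|_{H^1}^2)$. Since $\kappa=-w_{ss}-w_s^2$, we also have $\int\kappa^2=\int(\kappa_sw_s-\kappa w_s^2)$. Therefore
\[
D^2\le C(E_0+E_1+|E_2|)+CD^3\le C\delta^2+CD^3
\]
as long as $D$ is small. By continuity $D\le C\delta$ throughout, and the solution is global.
\end{proof}

\begin{theorem}\label{main}
Let $k_1,\dots,k_N$ be distinct and positive. There are $\delta_0,C>0$, depending only on these numbers, with the following property. Let $c\in\R^N$, and let $U_0$ be any profile with $d(U_0,S_N(c))\le\delta\le\delta_0$.

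{\rm(i)} There is a unique solution $U(t)$ with $U(0)=U_0$, and it exists for all $t\in\R$.

{\rm(ii)} It is given by
\[
x=x^0-2(\ln\tau_N)_t,\qquad u=u^0-2(\ln\tau_N)_{tt}.
\]
Here $(x^0,u^0)$ is a global single-valued solution that stays within $C\delta$ of $S_0$. The function $\tau_N$ is the pfaffian \eqref{tau} of $N$ triples of that solution, it is positive on $\R^2$, and
\[
|\lambda_j-\ii(\sqrt3/k_j)^3|\le C\delta,\qquad0\le\Re\lambda_j\le C\delta^2 .
\]

{\rm(iii)} There are phases $c(t)\in\R^N$ such that, for all $t\in\R$,
\[
d\bigl(U(t),S_N(c(t))\bigr)\le C\delta,\qquad|c(t)-c-kt|\le C\delta(1+|t|).
\]
\end{theorem}

\begin{proof}
We use induction on $N$, starting from Lemma \ref{small}. In the induction we claim uniqueness only near $t=0$. We replace the last inequality of (iii) by the stronger pair
\begin{equation}
|c(0)-c|\le C\delta,\qquad|c(t')-c(t)-k(t'-t)|\le C\delta\quad\text{for }|t'-t|\le1. \label{phases}
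\end{equation}

\emph{Existence and stability.} Translate so that $c_N=0$, and apply Lemma \ref{remove} to $U_0$. By induction, the resulting profile evolves into a global solution $\check U(t)$. It stays within $C\delta$ of $S_{N-1}(\check c(t))$, where $\check c$ satisfies \eqref{phases}. Extend the admissible triple, and the modes $\psi_+,\psi_0$ at $t=0$, along $\check U(t)$.

The matrix $M$ is bounded on $\R^2$. Hence $|\Psi_j(s,t)|/|\Psi_j(s,0)|$ lies between $e^{-C|t|}$ and $e^{C|t|}$, and growth in $s$ is preserved. So the extended functions $\psi_+,\psi_0$ are nonzero multiples of the modes of $\check U(t)$.

Form the right side of \eqref{nf} with these functions and the original constants $\alpha,\beta,\rho$. By \eqref{dB}, the closedness of $\Omega$ and the decay at $-\infty$, its $t$-derivative is $-2\Im(\psi_t\bar\psi)$. It therefore equals $\sigma$ for all $t$, and the triple stays admissible. Lemma \ref{add} with $\varepsilon=C\delta$ now applies at every time. It gives $\sigma>0$ and a transform $U(t)$ within $C\delta$ of $S_N(\check c(t),c_N(t))$. By Lemma \ref{transfer}(c), $U(t)$ is a solution. We have built it from a small graph by a chain of $N$ transformations with positive $\sigma$, so Lemma \ref{pfaff} gives (ii).

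\emph{The phases.} At $s=t=0$, formula \eqref{Lambda} and $|\alpha|^2/\rho=1+O(\delta)$ give $c_N(0)=O(\delta)$. The function $\Lambda$ does not depend on how the modes are normalized, and \eqref{dB} gives
\[
\Lambda_t=-2\Im(\psi_{+,t}\bar\psi_+)/I_++O(\delta^2).
\]
By \eqref{lax}, the first term is a smooth function of $V_+,h_+,\phi,\phi_s,\lambda$. It is thus uniformly within $O(\delta)$ of its value for the exact soliton, which is $k_N+\sum_{j<N}k_j\,\partial_{c_j}\ln h$. Using \eqref{phases} for $\check c$ and Lemma \ref{frames}(a), we find for $|t'-t|\le1$
\[
\Lambda(s,t')-\Lambda(s,t)=k_N(t'-t)+\ln h(s;\check c(t'))-\ln h(s;\check c(t))+O(\delta).
\]
Insert \eqref{Lambda} at $s=-c_N(t)/\nu$ for both times. With $\Delta=c_N(t')-c_N(t)$ we get $\Delta=k_N(t'-t)+O(\delta(1+|\Delta|))$, which proves \eqref{phases}.

\emph{Uniqueness.} Let $U'$ be another solution with $U'(0)=U_0$. Extend along $U'$ the triple from Step 2 of Lemma \ref{remove}. By Lemma \ref{transfer}(c), it transforms $U'$ into a solution near $t=0$ with initial value $\check U(0)$. By induction this solution is $\check U$. The inverse triple is then a triple of $\check U$ with the same initial value as the one used above, so the two coincide. Hence $U'=U$ near $t=0$, and the induction is complete.

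Finally, decrease $\delta_0$ so that, by (iii), this local uniqueness applies to $U(t)$ at every time. The set of times at which $U'=U$ is then open and closed, which proves (i).
\end{proof}

\begin{remark}
Condition \eqref{arc} does not restrict the shape of the perturbed curve. Perturb $(x_s,u)$ of $S_N(c)$ arbitrarily, by an amount $\delta$ in $H^4\times H^5$. The left side of \eqref{arc} becomes a function $m$ with $\|m-1\|_{H^3}=O(\delta)$, and the new parameter $\int_0^sm^{1/3}$ restores \eqref{arc}. It differs from $s$ by $O(\delta|s|^{1/2})$, while the soliton decays exponentially. The resulting profile is therefore within $O(\delta)$ of $S_N(c)$, with a constant that may now depend on $c$.
\end{remark}

We now show that the case $\Re\lambda_j>0$ occurs, and we describe its effect.

\medskip\noindent\textbf{Example.}
Let $\pi/4<\vartheta<\pi/3$, $p=re^{\ii(\vartheta-\pi/6)}$ and $q=pe^{-2\pi\ii/3}$. Then $\lambda=p^3=q^3$ has positive real part, and $(p,q)\to(p_+,p_0)$ as $\vartheta\to\pi/3$. On the trivial solution take $\psi=a\E_p+a'\E_q$ with $aa'\ne0$. The potential is unique, and
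\begin{equation}
\sigma=\frac{\Im q}{\Re q}\,|a'\E_q|^2\,\Theta(\zeta),\qquad\Theta(\zeta)=1+e^\zeta+e^{\bar\zeta}+b\,e^{\zeta+\bar\zeta}, \label{wob}
\end{equation}
where
\[
\zeta=Kt+\frac{3s}K+\zeta_0,\qquad K=k_Ne^{-\ii\vartheta},\qquad b=\frac{\tan^2\vartheta\,(3\tan^2\vartheta-1)}{3-\tan^2\vartheta}>1 .
\]
Thus $\Theta=|1+e^\zeta|^2+(b-1)|e^\zeta|^2>0$. We have $\Re(\zeta-\zeta_0)=(k_Nt+\nu s)\cos\vartheta$. So the solution is localized near the line $s=-k_N^2t/3$, and its profile is periodic in time along that line. It is a wobbling loop.

\begin{theorem}\label{wobble}
For every $N\ge1$, $c\in\R^N$ and $\delta>0$, there is a solution with $d(U(0),S_N(c))\le\delta$ and a number $s_1>0$ such that
\[
\liminf_{|t|\to\infty}\ \max_{|s+k_N^2t/3|\le s_1}u(s,t)>0 .
\]
Every multi-loop soliton \eqref{soliton} has $u\le0$. Hence this solution does not approach the set of multi-loop solitons, even locally near its $N$th loop, and even if the number of loops, the wave numbers and the phases are all allowed to vary.
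\end{theorem}

\begin{proof}
The logarithm of a sum of exponentials with positive coefficients is convex, so \eqref{soliton} gives $u=-2(\ln\tau_N)_{tt}\le0$.

Translate so that $c_N=0$, and take $\lambda$ as in the Example. On $S$ use the admissible triple with $\alpha=\rho=1$ and $\beta=\sqrt{\Re\lambda}$. By Lemmas \ref{normal}(b) and \ref{transfer}(a), its transform tends to $S^\circ$ as $\vartheta\to\pi/3$. Fix $\vartheta$ so close to $\pi/3$ that the distance is at most $\delta$ and the construction in Theorem \ref{main} applies.

By their growth, the modes $\psi_+,\psi_0$ of $S$ are multiples of the transforms of $\E_p,\E_q$. The solution is thus given by \eqref{tau} on the trivial background, with $N-1$ soliton triples and $\psi_N=a\E_p+a'\E_q$, $aa'\ne0$. Expand the pfaffian by Schur's identity. In the term with index $J\subset\{1,\dots,N-1\}$, the function $\E_z$, $z=p,q$, acquires the finite nonzero factor
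\[
\prod_{j\in J}\frac{(q_j-z)(\bar q_j-z)}{(q_j+z)(\bar q_j+z)} .
\]
By \eqref{wob}, there are constants $C_J>0$ and $\zeta_J\in\mathbb{C}$ such that
\[
\tau_N=|\E_q|^2\sum_JC_J\,\Theta(\zeta+\zeta_J)\prod_{j\in J}e^{\eta_j}.
\]
In a strip $|s+k_N^2t/3|\le s_1$, the quantity $\Re\zeta$ is bounded and $\eta_j=(k_j-k_N^2/k_j)t+O(1)$. So one term $J$ dominates exponentially as $t\to\infty$, and one as $t\to-\infty$. For that term, $u+2(\ln\Theta(\zeta+\zeta_J))_{tt}\to0$ uniformly in the strip. As $\Re\zeta\to-\infty$,
\[
-2(\ln\Theta(\zeta))_{tt}=-4\Re(K^2e^\zeta)+O(|e^\zeta|^2).
\]
Since $\Im\zeta$ is linear in $s$ with nonzero slope, $K^2e^\zeta$ is real and negative at some point of every $s$-interval of a fixed length. Choose such an interval at a large fixed distance to the left of the line $s=-k_N^2t/3$, and choose $s_1$ so that the strip contains it. This gives a positive lower bound for all large $|t|$.
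\end{proof}

\begin{remark}
The function $\Theta$ is the two-soliton $\tau$-function with conjugate wave numbers. Tzitzeica solutions with conjugate spectral parameters appear in \cite{Wang,BCG}, and excited solitons are familiar in affine Toda theory \cite{GM}. What matters here is that these regular solutions converge to a \emph{single} loop as $\vartheta\to\pi/3$. They play the role that wobbling kinks play for the sine-Gordon kink \cite{AMP}. Theorem \ref{wobble} shows that the asymptotic stability statement of \cite{MF} does not extend to general looped data near a soliton.
\end{remark}

\section{Conclusions}

Every solution of the reduced Ostrovsky equation that starts near an $N$-loop soliton is global, and it is given by a positive $2N\times2N$ pfaffian over a small single-valued solution. The formula of \cite{FMO} is the case of zero background and purely imaginary eigenvalues. The representation yields orbital stability with a linear bound, through all collisions of the loops. Besides its size and position, each loop carries the amplitude and phase of an internal oscillation, and this oscillation prevents asymptotic stability.

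Two questions are left open. We have not proved that the background disperses, which would be needed to show convergence to a train of wobbling loops. We have also not treated looped curves far from the solitons.

\section*{Appendix: A conjugate pair of Tzitzeica transformations}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Lemma \ref{darboux}(a) and (b). The classical transformation is usually stated for $\phi\ne0$, so we verify it in a form that allows $\phi$ to vanish. Local solutions may be complex here.

Let $\psi$ be an eigenfunction at $\lambda$. Differentiating \eqref{lax} in $t$ and using \eqref{flow} and \eqref{arc}, we get
\begin{equation}
\begin{gathered}
\lambda\psi_{tt}=\phi_t\psi_{ss}+(\phi^2-\phi_{st})\psi_s,\\
\psi_{ttt}-3u\psi_t=\lambda^{-1}\psi,\qquad\phi\psi_{tt}-\phi_t\psi_t=\lambda^{-1}\psi_s .
\end{gathered}\label{dual}
\end{equation}
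Since $\phi_{tt}=3u\phi$, the equations are symmetric under $s\leftrightarrow t$, $\kappa\leftrightarrow-3u$, $\lambda\leftrightarrow\lambda^{-1}$.

\emph{The new solution.} Where $\psi\ne0$, put $g=\psi_s/\psi$, $f=\psi_t/\psi$ and $G=\psi_{ss}/\psi$. Then
\[
g_s=G-g^2,\quad f_s=g_t=\phi-fg,\quad G_s=\lambda-\kappa g-gG,\quad\lambda f=\phi G-\phi_sg .
\]
Define $\hat\phi=\phi-2g_t=2fg-\phi$, $\hat u=u-2f_t$ and $\hat\kappa=\kappa+6g_s$. Clearly $\hat\phi_t=\hat u_s$. The rules above give
\[
\hat\phi_s+2g\hat\phi=2fG-\phi_s,\qquad\hat\phi_{ss}=-(\kappa+2g_s+4G-4g^2)\hat\phi=-\hat\kappa\hat\phi .
\]
By symmetry $\hat\phi_{tt}=3\hat u\hat\phi$, so \eqref{flow} holds. For $\Phi=\psi^2\hat\phi=2\psi_s\psi_t-\phi\psi^2$ we find
\[
\Phi_s=2\psi_t\psi_{ss}-\phi_s\psi^2,\quad\Phi_t=2\psi_s\psi_{tt}-\phi_t\psi^2,\quad\Phi_{st}-\phi\Phi=2\psi_{ss}\psi_{tt}+(\phi^2-\phi_{st})\psi^2 .
\]
By \eqref{lax}, \eqref{dual} and \eqref{arc},
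\[
\Phi(\Phi_{st}-\phi\Phi)-\Phi_s\Phi_t=2\psi^2(\psi_t\cdot\lambda\psi_{tt}-\psi_{tt}\cdot\lambda\psi_t)-\psi^4=-\psi^4 .
\]
After division by $-\psi^4$, this is \eqref{arc} for $(\hat\phi,\hat u)$.

\emph{Eigenfunctions.} Let $\chi$ be an eigenfunction at $\mu$, and put $\hat\chi=\omega(\psi,\chi)/\psi$ and $D=\chi-\hat\chi$. The definition of a potential says that
\begin{equation}
\begin{gathered}
\hat\chi_s=gD-\chi_s,\qquad\hat\chi_t=\chi_t-f(\chi+\hat\chi),\\
2(G\chi_s-g\chi_{ss})=\lambda D-\mu(\chi+\hat\chi).
\end{gathered}\label{pot}
\end{equation}
It follows that $\hat\chi_{ss}+2g\hat\chi_s=GD-\chi_{ss}$, and then
\begin{align*}
\hat\chi_{sss}+\hat\kappa\hat\chi_s&=\lambda D-\mu\chi-2(G\chi_s-g\chi_{ss})=\mu\hat\chi,\\
\hat\phi\hat\chi_{ss}-\hat\phi_s\hat\chi_s&=\mu\chi_t-\lambda fD+2f(G\chi_s-g\chi_{ss})=\mu\hat\chi_t .
\end{align*}
So $\hat\chi$ is an eigenfunction of the new solution.

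\emph{Potentials.} Put $\hat\omega_{12}=\omega_{12}+\chi_2\hat\chi_1-\chi_1\hat\chi_2$. The first line of \eqref{pot} gives $d\hat\omega_{12}=\Omega(\hat\chi_1,\hat\chi_2)$. The second line gives
\begin{align*}
2(\hat\chi_{1,ss}\hat\chi_{2,s}-\hat\chi_{1,s}\hat\chi_{2,ss})={}&2(\chi_{1,ss}\chi_{2,s}-\chi_{1,s}\chi_{2,ss})\\
&-\mu_1D_2(\chi_1+\hat\chi_1)+\mu_2D_1(\chi_2+\hat\chi_2).
\end{align*}
Collecting the coefficients of $\mu_1$ and $\mu_2$ yields $W(\hat\chi_1,\hat\chi_2)=(\mu_1+\mu_2)\hat\omega_{12}$.

\emph{The second step.} The image of $\bar\psi$ is the eigenfunction $\ii\sigma/\psi$ at $\bar\lambda$. Apply the same transformation again with this eigenfunction. Its product with $\psi$ is $\ii\sigma$, which gives (a). The image of $\hat\chi_j$ is
\[
\frac{\psi}{\ii\sigma}\Bigl(a_j'+\chi_j\frac{\ii\sigma}{\psi}-\bar\psi\frac{a_j}{\psi}\Bigr)=\tilde\chi_j .
\]
The new potential is $\hat\omega_{12}+\hat\chi_2\tilde\chi_1-\hat\chi_1\tilde\chi_2=\tilde\omega_{12}$. This gives (b) where $\psi\ne0$.

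The final formulas have only $\sigma$ in their denominators. The functions $\psi,\psi_t,\psi_{tt}$ lie in $H^4_{\rm loc}$, by \eqref{lax} and $\psi_{st}=\phi\psi$, and so do $\sigma,\sigma_t,\sigma_{tt}$. Hence $(\tilde\phi,\tilde u)$ has the required regularity everywhere. The zeros of $\psi$ are isolated in $s$, so all the identities extend across them by continuity.

\begin{thebibliography}{99}
\bibitem{Ostrovsky} L.~A. Ostrovsky, \emph{Oceanology} \textbf{18} (1978) 119.
\bibitem{Hunter} J.~K. Hunter, \emph{Lectures in Appl. Math.} \textbf{26} (1990) 301.
\bibitem{Vakhnenko} V.~O. Vakhnenko, \emph{J. Phys. A} \textbf{25} (1992) 4181.
\bibitem{MPV} A.~J. Morrison, E.~J. Parkes and V.~O. Vakhnenko, \emph{Nonlinearity} \textbf{12} (1999) 1427.
\bibitem{Matsuno} Y. Matsuno, \emph{Phys. Lett. A} \textbf{359} (2006) 451.
\bibitem{HW} A.~N.~W. Hone and J.~P. Wang, \emph{Inverse Problems} \textbf{19} (2003) 129.
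\bibitem{FMO} B.-F. Feng, K. Maruno and Y. Ohta, On the $\tau$-functions of the reduced Ostrovsky equation and the $A_2^{(2)}$ two-dimensional Toda system, arXiv:1203.2677.
\bibitem{Parkes} E.~J. Parkes, The stability of solutions of Vakhnenko's equation, \emph{J. Phys. A} \textbf{26} (1993) 6469.
\bibitem{SSK} A. Stefanov, Y. Shen and P.~G. Kevrekidis, Well-posedness and small data scattering for the generalized Ostrovsky equation, \emph{J. Differential Equations} \textbf{249} (2010) 2600.
\bibitem{GP} R. Grimshaw and D. Pelinovsky, Global existence of small-norm solutions in the reduced Ostrovsky equation, arXiv:1210.6526.
\bibitem{BS} A. Boutet de Monvel and D. Shepelsky, The Ostrovsky--Vakhnenko equation by a Riemann--Hilbert approach, arXiv:1311.0495.
\bibitem{MF} R. Ma and E. Fan, Soliton resolution and asymptotic stability of $N$-loop-soliton solutions for the Ostrovsky--Vakhnenko equation, arXiv:2310.13657.
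\bibitem{HT} Z.-K. Huang and S.-F. Tian, On the Cauchy problem for the Sawada--Kotera equation: soliton resolution conjecture, Painlev\'e transcendents and asymptotic stability, arXiv:2610.03097.
\bibitem{MP} T. Mizumachi and D. Pelinovsky, B\"acklund transformation and $L^2$-stability of NLS solitons, \emph{Int. Math. Res. Not.} (2012) 2034.
\bibitem{MuP} C. Mu\~noz and J.~M. Palacios, Nonlinear stability of 2-solitons of the sine-Gordon equation in the energy space, arXiv:1801.09933.
\bibitem{KT} H. Koch and D. Tataru, Multisolitons for the cubic NLS in 1-d and their stability, \emph{Publ. Math. IH\'ES} (2024).
\bibitem{Tzitzeica} G. Tzitz\'eica, \emph{C. R. Acad. Sci. Paris} \textbf{150} (1910) 955.
\bibitem{Wang} E. Wang, Tzitz\'eica transformation is a dressing action, arXiv:math/0605404.
\bibitem{AN} C. Athorne and J.~J.~C. Nimmo, \emph{Inverse Problems} \textbf{7} (1991) 809.
\bibitem{BCG} C.~N. Babalic, R. Constantinescu and V.~S. Gerdjikov, On the soliton solutions of a family of Tzitzeica equations, arXiv:1703.05855.
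\bibitem{GM} G.~M. Gandenberger and N.~J. MacKay, Remarks on excited states of affine Toda solitons, arXiv:hep-th/9608055.
\bibitem{AMP} M.~A. Alejo, C. Mu\~noz and J.~M. Palacios, On the asymptotic stability of the sine-Gordon kink in the energy space, arXiv:2003.09358.
\end{thebibliography}

\end{document}
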